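# A short proof of the α-curvelet approximation theorem for cartoon images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<\beta\le2$ and $\alpha=1/\beta$. Grohs, Keiper, Kutyniok and Schäfer proved that keeping the $N$ largest α-curvelet coefficients of a piecewise $C^\beta$ function with a $C^\beta$ edge gives squared error $O(N^{-\beta}(\log N)^{1+\beta})$. We give a short, self-contained proof. Green's formula splits each coefficient into area integrals and line integrals over the edge. Bessel's inequality controls the former, and comparison with a tangent line controls the latter.

## 1. The theorem

Throughout,
$$\tfrac12\le\alpha<1,\qquad \beta=1/\alpha,\qquad p=\frac2{1+\beta}\in[\tfrac23,1).$$
We write $[g]$ for the Hölder seminorm of exponent $\beta-1$, and $\|g\|_{C^\beta}=\|g\|_\infty+\|\nabla g\|_\infty+[\nabla g]$.

A *cartoon with constant $K$* is a function $f=f_0+f_1\mathbf 1_B$ on $\mathbb R^2$ such that:

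- $\|f_0\|_{C^\beta},\|f_1\|_{C^\beta}\le K$ and $\operatorname{supp}f_0\subset[0,1]^2$;
- $B\subset[0,1]^2$ is bounded by a Jordan curve $\gamma:\mathbb R/\mathbb Z\to\mathbb R^2$ with $K^{-1}\le|\gamma'|\le K$ and $[\gamma']\le K$.

Let $(\psi_\mu)$ be the α-curvelet frame of [3], recalled in Section 2. Put $\theta_\mu=\langle f,\psi_\mu\rangle$, and let $\theta_1^*\ge\theta_2^*\ge\cdots$ be the numbers $|\theta_\mu|$ in decreasing order. Let $f_N$ be the sum of the $N$ terms $\theta_\mu\psi_\mu$ with the largest $|\theta_\mu|$.

**Theorem.** *For every cartoon $f$ with constant $K$ and every $N\ge2$,*
$$\|f-f_N\|_2^2\le C\,N^{-\beta}(\log N)^{1+\beta},\qquad \theta_N^*\le C\Big(\frac{\log N}{N}\Big)^{(1+\beta)/2},$$
*where $C$ depends only on $K$, $\alpha$ and the windows defining the frame.*

This contains the main result of [3], Theorem 4.1, and the coefficient bound of its Theorem 4.2. In the class $\mathcal E^\beta$ of [3], the set $B$ is star-shaped, its radius function satisfies $\rho<1$ and $[\rho']\le\nu$, and $\|f_i\|_{C^\beta}\le\nu$. The boundary is required to be a regular curve, which amounts to $\min\rho>0$. The polar parametrization therefore makes every member of $\mathcal E^\beta$ a cartoon in our sense, with $K$ controlled by $\nu$ and a lower bound for $\rho$.

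The statements in [3] suppress the dependence on this lower bound. It enters the proof there through the base scale $j_0$ and the Hölder constant of the edge written as a graph [3, §4.3]. In Section 4, which is not needed for the proof, we show that the estimate cannot hold uniformly in $f$ and $N$ if only $\nu$ is fixed.

### Earlier proofs

Candès and Donoho [1] proved the case $\beta=2$ for curvelets, and Guo and Labate [5] adapted their argument to band-limited shearlets. The exponent $\beta$ is optimal for any dictionary under polynomial depth search [2, 3].

The proof in [3] also follows [1]. It cuts $f$ into fragments on small squares, estimates finite differences of their Radon transforms, and deduces bounds for derivatives of their Fourier transforms along rays. The fractional smoothness requires several long inductive decompositions. I know of no other proof for this frame. The later papers [4, 12] use the theorem as an input.

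The most elementary related argument I know is that of Kutyniok and Lim [9], for compactly supported shearlets and $\beta=2$. See [8] and the account in [11] for extensions to Hölder classes. That argument compares the edge with its tangent and counts coefficients by direction. It relies on compact support, localization to squares, graph representations of the edge, and a case analysis of slopes. Transferring such results between frames by the method of [4] loses a factor $N^\varepsilon$. Sampo [10] estimates individual curvelet coefficients under stronger, $C^3$, assumptions.

### What is new

We apply Green's formula before any localization. This reduces the edge problem to a single one-dimensional estimate, Lemma 2, which covers all directions and positions at once, including the tails of the curvelets. The count that follows is a product of $O(\Lambda)$ directions and $O(\Lambda)$ positions. The proof needs no Radon transform, two-dimensional fragments, graph coordinates or case analysis of angles, and it uses no result from the papers above.

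Several ingredients are borrowed. The weak-$\ell^p$ bound at each scale and the localization length $2^{-j\alpha}$ come from [1, 3]. Tangent-line comparison is used in [9], and the nearest edge point in curvelet coordinates in [10]. Writing the Fourier transform of an indicator as a boundary integral is classical [7], and Guo and Labate used it for edge detection [6].

## 2. The frame

We use $\hat F(\xi)=\int F(x)e^{-2\pi\mathrm i x\cdot\xi}dx$. Implied constants may depend on $K$, $\alpha$, the windows and the order of a derivative, but never on the scale, direction or position.

The windows $W_0,W,V$ are smooth and take values in $[0,1]$. They are supported in $[0,2]$, $[\frac12,2]$, $[-\frac{3\pi}4,\frac{3\pi}4]$ and equal $1$ on $[0,\frac32]$, $[\frac34,\frac32]$, $[-\frac\pi2,\frac\pi2]$, respectively. Let $L_j=2^{\lfloor j(1-\alpha)\rfloor}$. In polar coordinates $(r,\vartheta)$, put $w_{0,0}=W_0(8\pi r)$ and
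$$w_{j,\ell}=W(8\pi2^{-j}r)\sum_{q\in\mathbb Z}V\big(L_j(\vartheta+q\pi)+\pi\ell\big)\qquad(j\ge1,\ 0\le\ell<L_j).$$
Then $\sum w_{j,\ell}^2\ge1$. With $R_\vartheta$ denoting rotation by $\vartheta$, set
$$\chi_{j,\ell}=\frac{w_{j,\ell}}{(\sum w_{j',\ell'}^2)^{1/2}},\qquad A_{j,\ell}=\begin{pmatrix}2^j&0\\0&2^{j\alpha}\end{pmatrix}R_{\pi\ell/L_j}.$$
The α-curvelet with index $\mu=(j,\ell,k)$, $k\in\mathbb Z^2$, is
$$\psi_\mu(x)=2^{j(1+\alpha)/2}\phi_{j,\ell}(A_{j,\ell}x-k),\qquad \hat\phi_{j,\ell}(\zeta)=\chi_{j,\ell}(A_{j,\ell}^T\zeta).$$
It is real because $\chi_{j,\ell}$ is real and even.

Fix a scale $j$. Write $\lambda=2^j$ and $A_\ell=A_{j,\ell}$, and let $M_j$ be the set of indices at this scale. Call a family of real functions $(\Psi_\mu)_{\mu\in M_j}$ *curvelet-like* if it has the following three properties.

**(a)** $\Psi_\mu(x)=\lambda^{(1+\alpha)/2}\phi_\ell(A_\ell x-k)$, where $\hat\phi_\ell$ is supported in $[-\frac12,\frac12]^2$ and its derivatives of each order $\ge0$ are $O(1)$. Consequently
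$$|\phi_\ell(x)|+|\nabla\phi_\ell(x)|\lesssim(1+|x|)^{-12}.$$

**(b)** If $L_j\ge2$, then $|\zeta_1|\gtrsim1$ on the support of $\hat\phi_\ell$.

**(c)** $\sum_{\mu\in M_j}|\langle F,\Psi_\mu\rangle|^2\lesssim\|F\|_2^2$ for all $F\in L^2$.

The curvelets have these properties. The support claims follow directly from the supports of the windows, with $|\zeta_1|\ge\cos(3\pi/8)/(16\pi)$ in (b). For the derivative bounds we may ignore the finitely many scales with $L_j=1$. Put $\delta=\lambda^{\alpha-1}\asymp1/L_j$. The polar coordinates of $A_\ell^T\zeta$ satisfy, locally,
$$r/\lambda=(\zeta_1^2+\delta^2\zeta_2^2)^{1/2},\qquad L_j\vartheta=L_j\arctan(\delta\zeta_2/\zeta_1)+\text{const}.$$
By (b), these two variables have bounded derivatives in $\zeta$ on the support. In turn, $\chi_{j,\ell}$ has bounded derivatives in these variables, since only boundedly many windows overlap it, all at scales $j-1,j,j+1$. Finally, Fourier series on $[-\frac12,\frac12]^2$ give
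$$\sum_k|\langle F,\psi_{j,\ell,k}\rangle|^2=\int|\hat F|^2\chi_{j,\ell}^2.\tag{1}$$
So $(\psi_\mu)$ is a Parseval frame, and (c) holds.

For $L_j\ge2$, define $U_\mu$ by $\hat U_\mu=-\hat\psi_\mu/(4\pi^2|\xi|^2)$, so that $\Delta U_\mu=\psi_\mu$. The three families
$$\lambda^2U_\mu,\qquad\lambda\,\partial_1U_\mu,\qquad\lambda\,\partial_2U_\mu$$
are also curvelet-like. Indeed, each arises from $\psi_\mu$ by a Fourier multiplier $\sigma(\xi/\lambda)$, with $\sigma$ fixed and smooth away from $0$. Since $|\xi|\asymp\lambda$ on the supports of the $\hat\psi_\mu$, this preserves (c). It multiplies $\hat\phi_\ell$ by $\sigma(A_\ell^T\zeta/\lambda)$, where $\|A_\ell^T/\lambda\|=1$, and so it preserves (a) and (b).

## 3. Proof of the theorem

Call a sequence $(c_\mu)$ *sparse* if
$$\#\{\mu:|c_\mu|>\varepsilon\}\lesssim\varepsilon^{-p}\qquad\text{for all }\varepsilon>0.$$
A sum of boundedly many sparse sequences is sparse. Since $p<1$, a sparse sequence satisfies
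$$\sum_\mu\min(|c_\mu|,\varepsilon)^q=\int_0^\varepsilon qt^{q-1}\,\#\{|c_\mu|>t\}\,dt\lesssim\varepsilon^{q-p}\qquad(q=1,2).\tag{2}$$

We will show that $(\theta_\mu)_{\mu\in M_j}$ is sparse, uniformly in $j$. In the three lemmas, $(\Psi_\mu)$ is any curvelet-like family.

### Area integrals

**Lemma 1.** *If $F$ is supported in $\{|x|\le2\}$ and $\|F\|_\infty\lesssim\lambda^{-\beta}$, then $c_\mu=\langle F,\Psi_\mu\rangle$ is sparse.*

*Proof.* It suffices to show $\sum|c_\mu|^p\lesssim1$. There are $O(L_j\lambda^{1+\alpha})=O(\lambda^2)$ indices with $|k_1|\le4\lambda$ and $|k_2|\le4\lambda^\alpha$. By Hölder's inequality and (c), their contribution is
$$\lesssim(\lambda^2)^{1-p/2}\lambda^{-\beta p}=1.$$
For any other index and $|x|\le2$, the distance $t=|A_\ell x-k|$ is at least $2\lambda^\alpha\ge2\sqrt\lambda$, so $\lambda+|k|\le t+3\lambda\le2t^2$. Thus (a) gives $|c_\mu|\lesssim(\lambda+|k|)^{-6}$. Since $6p\ge4$, these indices contribute $O(L_j\lambda^{-2})=O(1)$. ∎

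### Line integrals

In the next two lemmas, assume $L_j\ge2$. Fix $\omega\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\omega(u-i)=1$.

**Lemma 2.** *Let $\phi=\phi_\ell$ be as in (a) and (b). Given a $C^1$ curve $y:[-1,1]\to\mathbb R^2$ and a function $a:[-1,1]\to\mathbb C$, put*
$$m=1+|y_1'(0)|,\qquad d=1+\min|y|.$$
*Suppose that $|y_2'|\lesssim1$, $[y']\lesssim1$, $|a|\lesssim1$ and $[a]\lesssim1/m$. Then*
$$\Big|\int\omega(u)\,a(u)\,\phi(y(u))\,du\Big|\lesssim m^{-1-\beta}d^{-6}\le(md^2)^{-1-\beta}.$$

*Proof.* Let $u_0$ minimize $|y|$. Put $v=y'(u_0)$ and $s=|u-u_0|$, and let $z(u)=y(u_0)+(u-u_0)v$ be the tangent line. On $[-1,1]$ the hypotheses give
$$|y(u)-z(u)|\lesssim s^\beta\lesssim1,\qquad1+|v_1|\asymp m,\qquad|v_2|\lesssim1.$$
By the choice of $u_0$, we have $ms\lesssim1+|z(u)-y(u_0)|\lesssim1+|y(u)|$. Hence every point $x$ of the segment from $y(u)$ to $z(u)$ satisfies
$$1+|x|\asymp1+|y(u)|\gtrsim d+ms.\tag{3}$$
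The decay of $\phi$ and $\nabla\phi$ now gives
$$|a(u)\phi(y(u))-a(u_0)\phi(z(u))|\lesssim\frac{s^{\beta-1}/m+s^\beta}{(d+ms)^{12}}\lesssim\frac{m^{-\beta}d^{-6}}{(1+ms)^2}.$$
The integral of the right side is $O(m^{-1-\beta}d^{-6})$.

It remains to bound the integral along the tangent line,
$$I=\int\omega(u)\phi(z(u))\,du=\int\hat\phi(\zeta)\,e^{2\pi\mathrm i\zeta\cdot z(0)}\,\hat\omega(-\zeta\cdot v)\,d\zeta.$$
The first expression is $O(d^{-12})$ by (3). The second is $O(m^{-6})$, because $\hat\omega$ decays rapidly and, by (b), $1+|\zeta\cdot v|\gtrsim m$ on the support of $\hat\phi$. Taking the geometric mean gives $|I|\lesssim m^{-3}d^{-6}$, which suffices since $\beta\le2$. ∎

**Lemma 3.** *Let $\gamma:\mathbb R/\mathbb Z\to\mathbb R^2$ and $b:\mathbb R/\mathbb Z\to\mathbb C$ satisfy $|\gamma'|\asymp1$ and $[\gamma']+\|b\|_\infty+[b]\lesssim1$. Then*
$$c_\mu=\lambda^{-1}\int_0^1b(t)\,\Psi_\mu(\gamma(t))\,dt$$
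*is sparse.*

*Proof.* Let $n=\lceil\lambda^\alpha\rceil$, so that $\lambda\asymp n^\beta$ and $L_j\asymp\lambda/n$. The partition of unity cuts the curve into $n$ arcs:
$$c_\mu=\frac{\lambda^{(\alpha-1)/2}}n\sum_{i=1}^n\int\omega(u)\,b\big(\tfrac{i+u}n\big)\,\phi_\ell\Big(A_\ell\gamma\big(\tfrac{i+u}n\big)-k\Big)\,du.$$
Lemma 2 applies to $a(u)=b(\frac{i+u}n)$ and $y(u)=A_\ell\gamma(\frac{i+u}n)-k$, because
$$|y_2'|\lesssim\lambda^\alpha/n\le1,\qquad[y']\lesssim\lambda/n^\beta\le1,\qquad[a]\lesssim n^{1-\beta}\asymp n/\lambda\lesssim1/m.$$
The factor in front of the sum is $\asymp n^{-(1+\beta)/2}$. Writing $m_{i,\ell}$ and $d_{i,\mu}$ for the quantities in Lemma 2, we obtain
$$|c_\mu|\lesssim\sum_{i=1}^ne_{i,\mu},\qquad e_{i,\mu}=\big(\sqrt n\,m_{i,\ell}\,d_{i,\mu}^2\big)^{-2/p}.$$

Fix $i$ and $\Lambda>0$, and count the indices $\mu$ with $m_{i,\ell}d_{i,\mu}^2\le\Lambda$. There are none unless $\Lambda\ge1$.

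- *There are $O(\Lambda)$ possible directions $\ell$.* If $\vartheta_i$ is the argument of $\gamma'(i/n)$, then $m_{i,\ell}\gtrsim L_j|\cos(\vartheta_i+\pi\ell/L_j)|$. So $m_{i,\ell}\le\Lambda$ confines $\pi\ell/L_j$ to an interval of length $O(\Lambda/L_j)$ modulo $\pi$.
- *For each such direction there are $O(\Lambda)$ possible positions $k$.* The point $k$ lies within distance $R=(\Lambda/m_{i,\ell})^{1/2}\ge1$ of the arc $A_\ell\gamma([\frac{i-1}n,\frac{i+1}n])$. This arc has length $O(m_{i,\ell})$, so there are $O(m_{i,\ell}R^2)=O(\Lambda)$ such lattice points.

Summing over $i$ gives $O(n\Lambda^2)$ pairs $(i,\mu)$. Choosing $n\Lambda^2=\varepsilon^{-p}$ shows that the array $(e_{i,\mu})$ is sparse. By (2) with $q=1$,
$$\#\Big\{\mu:\sum_ie_{i,\mu}>\varepsilon\Big\}\le\frac1\varepsilon\sum_{i,\mu}\min(e_{i,\mu},\varepsilon)\lesssim\varepsilon^{-p}.\qquad∎$$

### Green's formula

We now show that $(\theta_\mu)_{\mu\in M_j}$ is sparse. Since $f_0=f_0\mathbf 1_{\{|x|\le2\}}$, it suffices to treat $g\mathbf 1_B$, where $\|g\|_{C^\beta}\lesssim1$ and $B\subset\{|x|\le2\}$ has a positively oriented boundary $\gamma$ as in Lemma 3. If $L_j=1$, then $\lambda\lesssim1$ and Lemma 1 applies directly. So assume $L_j\ge2$.

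Fix an even $\kappa\in C_c^\infty(\mathbb R^2)$ with integral $1$, and let $G(x)=\int g(x-y/\lambda)\kappa(y)\,dy$. Then $\|G\|_{C^\beta}\lesssim1$, and
$$\begin{aligned}
G(x)-g(x)&=\int\big(g(x-y/\lambda)-g(x)+\nabla g(x)\cdot y/\lambda\big)\kappa(y)\,dy=O(\lambda^{-\beta}),\\
\lambda^{-2}\Delta G(x)&=\lambda^{-1}\int\big(\nabla g(x-y/\lambda)-\nabla g(x)\big)\cdot\nabla\kappa(y)\,dy=O(\lambda^{-\beta}).
\end{aligned}$$
Put $\mathbf n=(\gamma_2',-\gamma_1')$. Since $\psi_\mu=\Delta U_\mu$, Green's formula gives
$$\int_Bg\,\psi_\mu=\int_B(g-G)\,\psi_\mu+\int_B(\lambda^{-2}\Delta G)(\lambda^2U_\mu)+\int_0^1(G\nabla U_\mu-U_\mu\nabla G)(\gamma(t))\cdot\mathbf n(t)\,dt.$$
The two area integrals are sparse by Lemma 1. The line integral is a sum of three sequences of the form in Lemma 3, with $(\Psi_\mu,b)$ equal to
$$\big(\lambda\partial_1U_\mu,\ G(\gamma)\gamma_2'\big),\qquad\big(\lambda\partial_2U_\mu,\ -G(\gamma)\gamma_1'\big),\qquad\big(\lambda^2U_\mu,\ -\lambda^{-1}\nabla G(\gamma)\cdot\mathbf n\big).$$
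Each $b$ satisfies $\|b\|_\infty+[b]\lesssim1$. Hence there is a constant $C_0$, independent of $j$, such that
$$\#\{\mu\in M_j:|\theta_\mu|>\varepsilon\}\le C_0\,\varepsilon^{-p}\qquad(\varepsilon>0).\tag{4}$$

### Summing over scales

Let $J=\lceil4\log_2N\rceil$. For $\mu\in M_j$ we have $|\theta_\mu|\le\|f\|_\infty\|\psi_\mu\|_1\lesssim2^{-j/2}$. Thus (2) with $q=2$ gives
$$\sum_{\mu\in M_j}|\theta_\mu|^2\lesssim2^{-j(2-p)/2}\le2^{-j/2}.$$
The coefficients at scales $j\ge J$ therefore have square sum $O(N^{-2})$.

Choose $\varepsilon=(C_0J/N)^{1/p}$. By (4), at most $N$ coefficients at scales $j<J$ exceed $\varepsilon$ in modulus. By (2), the others at these scales have square sum $O(J\varepsilon^{2-p})=O(J^{1+\beta}N^{-\beta})$. Removing the $N$ largest coefficients leaves a square sum no larger than this selection does. Since synthesis by a Parseval frame is a contraction,
$$\|f-f_N\|_2^2\le\sum_{r>N}(\theta_r^*)^2\lesssim N^{-\beta}(\log N)^{1+\beta}.$$
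The coefficient bound follows from $N(\theta_{2N}^*)^2\le\sum_{r>N}(\theta_r^*)^2$ and $\theta_1^*\lesssim1$. This proves the theorem. ∎

## 4. Why the constant depends on a lower bound for the radius

**Proposition.** *Fix $\nu>0$. For arbitrarily large $N$, the class $\mathcal E^\beta$ of [3] with parameter $\nu$ contains a function $f$ with $\|f-f_N\|_2^2\gtrsim N^{-(2-\alpha)}$. The implied constant depends only on $\nu$ and the frame.*

Since $2-\alpha<\beta$, no constant depending only on $\nu$ and the frame makes the estimate of the theorem hold for all such $f$ and all $N\ge2$.

*Proof.* The example is a small gear with many teeth. Use polar coordinates $(r,\eta)$ about $(\frac12,\frac12)$. For a large integer $n$, put
$$h=\tfrac\nu2n^{-\beta},\qquad\rho(\eta)=h(n+\cos n\eta),\qquad B=\{r\le\rho(\eta)\}.$$
Then $0<\rho<\frac12$ and $[\rho']\le2hn^\beta=\nu$, so $\nu\mathbf 1_B\in\mathcal E^\beta$. By homogeneity we may work with $f=\mathbf 1_B$. The test function $u=\cos(n\eta)\,\mathbf 1_{\{|r-nh|\le h\}}$ satisfies
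$$\langle f,u\rangle=\pi nh^2,\qquad\|u\|_2^2=2\pi nh^2.$$

The perimeter of $B$ is $O(nh)$, so $\|f(\cdot+v)-f\|_2^2\lesssim nh|v|$. Apply this with $v=(2^{-j},0)$ and $v=(0,2^{-j})$. Plancherel's theorem and (1) give
$$\sum_{\mu\in M_j}|\theta_\mu|^2\lesssim nh\,2^{-j}$$
for $j\ge1$. For $j=0$ the same bound follows from $\|f\|_2^2\lesssim nh$.

On a circle $r=\text{const}$, the function $\phi_{j,\ell}(A_{j,\ell}x-k)$ has total variation $O(1)$. Indeed, the image of the circle is an ellipse, which has length at most $4$ in each unit square, and $\nabla\phi_{j,\ell}$ decays rapidly. One integration by parts in $\eta$ therefore gives
$$|\langle\psi_\mu,u\rangle|\lesssim2^{j(1+\alpha)/2}h^2.$$

Split $\langle f_N,u\rangle$ at a scale $J$. Use Cauchy–Schwarz on each scale $j\le J$, and Cauchy–Schwarz with Parseval on the remaining scales. Since $n^{-1}\asymp h^\alpha$, we get
$$\begin{aligned}
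|\langle f_N,u\rangle|&\lesssim\sum_{j\le J}(nh2^{-j})^{1/2}\sqrt N\,2^{j(1+\alpha)/2}h^2+(nh2^{-J})^{1/2}\|u\|_2\\
&\lesssim nh^2\Big(\sqrt{Nh}\,(2^Jh)^{\alpha/2}+(2^Jh)^{-1/2}\Big).
\end{aligned}$$
Choose $J$ with $T\le2^Jh<2T$ for a large constant $T$, and then $N=\lfloor c/h\rfloor$ for a small constant $c>0$. This makes $|\langle f_N,u\rangle|\le nh^2$. Hence
$$\|f-f_N\|_2^2\ge\frac{|\langle f-f_N,u\rangle|^2}{\|u\|_2^2}\gtrsim nh^2\asymp N^{-(2-\alpha)}.\qquad∎$$
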